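\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\half{{\textstyle\frac12}}
\def\Uas{U_{\rm as}}
\def\Uth{U_{\rm th}}
\def\Umax{U_{\rm max}}
\def\col{\mathbf{c}}

\begin{document}
\title{\sf Maximum wave height in multi-soliton interactions of the Kadomtsev-Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\bigskip\noindent
We determine the maximum wave height of line-soliton solutions of the Kadomtsev-Petviashvili II (KPII) equation with any number of solitons. For generic parameters, the maximum height converges as $t\to\pm\infty$ to the largest of an explicit list of two-soliton heights, each formed from one incoming and one outgoing soliton. For all parameters the long-time amplification is less than fourfold, and this factor is sharp. We also give a necessary and sufficient condition for a solution to realize the theoretical maximum height, and show that at least three quarters of all interaction types satisfy it. Finally, we give a polynomial-time algorithm for the actual maximum height of any line-soliton solution, which solves a problem posed by Biondini, Maruno, Oikawa and Tsuji.
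\bigskip
\hrule

\section{Introduction}

Solitary waves that cross in shallow water can build a crest much higher than the sum of their heights. Soliton interactions are therefore a possible cause of extreme waves in coastal areas \cite{Peterson}. In this application the important quantity is the greatest height that the surface will reach, and one would like to obtain it from the waves seen far from the interaction region.

The standard model for such waves is the KPII equation \cite{KP}. Miles \cite{Miles} found that two solitons can produce up to four times their own height, and the two-soliton peak was examined further in \cite{Peterson,Soomere,CK09,CLM}. Biondini, Maruno, Oikawa and Tsuji \cite{BMOT} treated all seven types of 2-soliton solutions, and showed that an inelastic interaction can create a tall soliton that was absent earlier. For more solitons they suggested examining the solitons in pairs, noting that this gives no precise estimate. They also stated a general upper bound, which they expected to be reached only rarely, and they left open the problem of finding an algorithm for the actual maximum.

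Later work has concentrated on the patterns or on particular solutions. Kodama and Williams \cite{KW} classified the soliton webs that appear for large $|t|$. Kao and Kodama \cite{KK} observed, in a 2-soliton example, that the tallest intermediate soliton can be anticipated from the asymptotic ones. Yuan, He and Cheng \cite{YHC} computed the heights of the stems in resonant 3-soliton solutions.

This paper treats arbitrary line-soliton solutions, and has four results:
(i)~an exact formula, for generic parameters, for the maximum height as $t\to\pm\infty$ in terms of the asymptotic amplitudes and directions (section~\ref{s:longtime});
(ii)~a proof that Miles' factor of four is the sharp limit on lasting amplification for any number of solitons (section~\ref{s:generation});
(iii)~a characterization and a count of the solutions that realize the upper bound of \cite{BMOT} (section~\ref{s:theoretical});
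(iv)~an algorithm that computes the actual maximum, transient peaks included, to any accuracy in polynomial time (section~\ref{s:algorithm}).

\section{The KPII equation and its soliton solutions}

\subsection{Line-soliton solutions and asymptotic data}

We follow the conventions of \cite{BMOT}. The KPII equation
\begin{equation}
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0
\end{equation}
has the Wronskian solutions \cite{FN}
\begin{equation}
u=2(\log\tau)_{xx},\qquad
\tau=\det(C\Theta K)=\sum_I V_I\,C_I\,e^{\theta_I}.
\label{e:tau}
\end{equation}
Here $k_1<\dots<k_M$, $\theta_m=-k_mx+k_m^2y-k_m^3t+\theta_{m;0}$, $\Theta={\rm diag}(e^{\theta_m})$, $K=(k_m^{n-1})$, and $C=(c_{n,m})$ is an $N\times M$ matrix of rank $N$. The sum runs over the $N$-element subsets $I$ of $\{1,\dots,M\}$. We write $C_I$ for the corresponding minor, $V_I>0$ for the Vandermonde determinant of the $k_m$ with $m\in I$, and $\theta_I$, $k_I$ for the sums of $\theta_m$, $k_m$ over $I$.

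All the $C_I$ are assumed nonnegative, and $I$ is a \emph{basis} if $C_I>0$. Unless stated otherwise $C$ is \emph{irreducible}: every index belongs to some basis and is missing from another. The weights $w_I=V_IC_Ie^{\theta_I}/\tau$ sum to one. With $\langle\,\cdot\,\rangle$ denoting the average over them,
\begin{equation}
u=2\big(\langle k_I^2\rangle-\langle k_I\rangle^2\big)=\sum_{I,J}w_Iw_J(k_I-k_J)^2 .
\label{e:variance}
\end{equation}
The quantities that we study are
\[
U(t)=\sup_{x,y}u(x,y,t),\qquad \Umax=\sup_tU(t).
\]

The line soliton $[i,j]$, with $i<j$, has amplitude $a_{i,j}=k_j-k_i$, direction $d_{i,j}=k_i+k_j$ and height $\half a_{i,j}^2$. We call $[k_i,k_j]$ its \emph{interval}. The asymptotic solitons are found from the columns $\col_m$ of $C$ as follows \cite{BC,CK08,KW}. Given $j$, read the columns in the cyclic order $j-1,j-2,\dots,1,M,M-1,\dots$, and let $\pi(j)$ be the first index at which the columns read so far have $\col_j$ in their span. Then $\pi$ is a derangement, that is, a permutation without fixed points. The $N$ \emph{outgoing} solitons ($y\to\infty$) are the $[i,\pi(i)]$ with $i<\pi(i)$. The $M-N$ \emph{incoming} solitons ($y\to-\infty$) are the $[\pi(j),j]$ with $\pi(j)<j$. Parallel solitons are allowed. Every derangement arises from some $C$, and we call $\pi$ the \emph{type} of the solution. The solution is \emph{elastic} if $\pi=\pi^{-1}$. We denote by $\Uas$ the height of the tallest asymptotic soliton.

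\paragraph{Ranks of intervals.}
Let $r(S)$ be the rank of the columns indexed by $S$, and write $(p,q]=\{p+1,\dots,q\}$. For $0\le p\le q\le M$, let $\nu^+(p,q)$ and $\nu^-(p,q)$ be the numbers of outgoing and of incoming solitons $[i,j]$ with $i\le p$ and $j>q$. Let $\ell(p)$ count the outgoing solitons with $i\le p$, and $\ell'(q)$ those with $j>q$. Since $\pi$ is a permutation,
\begin{equation}
\nu^-(p,p)=\nu^+(p,p)=\ell(p)+\ell'(p)-N .
\label{e:balance}
\end{equation}
The column $\col_j$ enlarges the span of $(p,j-1]$ exactly when $\pi(j)>j$ or $\pi(j)\le p$. Hence $r((p,q])=\ell(q)-\ell(p)+\nu^-(p,p)-\nu^-(p,q)$, or
\begin{equation}
r((p,q])=\ell(q)+\ell'(p)-N-\nu^-(p,q).
\label{e:rankin}
\end{equation}
In particular $r((0,q])=\ell(q)$ and $r((p,M])=\ell'(p)$. Similarly, for $i\le q$, the column $\col_i$ enlarges the span of $(0,i-1]\cup(q,M]$ exactly when $i<\pi(i)\le q$. Thus
\begin{equation}
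r\big((0,p]\cup(q,M]\big)=\ell(p)+\ell'(q)-\nu^+(p,q).
\label{e:rankout}
\end{equation}
We say that two indices $m,m'\notin S$ are \emph{linked by} $S$ if
\[
r(S\cup\{m\})=r(S\cup\{m'\})=r(S\cup\{m,m'\})=r(S)+1 .
\]

\subsection{Dominant phase combinations}
\label{s:dominant}

We need a quantitative form of the dominant-phase analysis of \cite{BC,CK08}. An \emph{ordering} is a division of the indices into classes $E_1\succ E_2\succ\cdots$, and $m\sim m'$ means that $m$ and $m'$ are in the same class. Put $F_s=E_1\cup\dots\cup E_s$. A basis $I$ is \emph{dominant} if $|I\cap F_s|=r(F_s)$ for all $s$. The dominant bases are obtained by choosing from each $E_s$, independently, a basis of the span of $F_s$ modulo the span of $F_{s-1}$. Let $u^*$ be the function obtained from \eqref{e:tau} by keeping only the dominant bases. All of them have the same number of indices in a given class, so $u^*$ depends only on the phase differences within the classes.

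The function $u^*$ is again of the form \eqref{e:tau}, with a matrix $C^*$ that need not be irreducible. To construct it, scan the columns from the highest class down and keep those that raise the rank. This gives a dominant basis $I_0$. Normalize $C$ so that these columns form the identity matrix, and label the rows by $I_0$. The entry $(i,m)$ then vanishes if $m\succ i$. We obtain $C^*$ by setting to zero the entries with $i\succ m$ as well. Indeed, put $h_m=-s$ for $m\in E_s$, multiply the entry $(i,m)$ by $\xi^{h_m-h_i}$, and let $\xi\to\infty$. The matrix tends to $C^*$, while $C_I$ is multiplied by $\xi^{h_I-h_{I_0}}$. For a basis $I$ this exponent is at most zero, and it vanishes exactly when $I$ is dominant.

\paragraph{Truncation error.}
Let $\Lambda$ be the ratio of the largest to the smallest nonzero $V_IC_I$, and put $B=N^2(k_M-k_1)^2$ and $\Gamma=2^{M+1}\Lambda B$. \emph{At any point where $\theta_m-\theta_{m'}\ge R$ for all $m\succ m'$,}
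\begin{equation}
|u-u^*|\le\Gamma e^{-R}.
\label{e:trunc}
\end{equation}
To see this, let $I$ be a basis that is not dominant, so that $|I\cap F_s|<r(F_s)$ for some $s$. Some $\col_m$ with $m\in F_s$ lies outside the span of $I\cap F_s$. Its expansion in the basis $I$ therefore involves an index $m'\notin F_s$. Replacing $m'$ by $m$ gives another basis and raises $\theta_I$ by at least $R$, so $w_I\le\Lambda e^{-R}$. The non-dominant bases thus have total weight at most $2^M\Lambda e^{-R}$. Since $0\le(k_I-k_J)^2\le B$, \eqref{e:variance} gives \eqref{e:trunc}.

At a given point, and for a given $R>0$, sort the phases and start a new class at each gap larger than $R$. We call this the \emph{$R$-ordering}. It satisfies the hypothesis of \eqref{e:trunc}, and phases in the same class differ by at most $MR$.

\paragraph{Blocks.}
Call two indices equivalent if they are equal, or if two dominant bases differ by exchanging one for the other. This is the standard decomposition of the matroid of $C^*$ into connected components \cite{Oxley}. The dominant bases are chosen independently in the different components, and they all have the same number of indices in a given component. A \emph{block} is a component with at least two indices. An index outside the blocks lies in every dominant basis or in none.

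If $m,m'$ are in one block, then $m\sim m'$, and they are linked by a set $S$ with
\begin{equation}
\{n:n\succ m\}\subseteq S\subseteq\{n:n\succeq m\}.
\label{e:S}
\end{equation}
Namely, $S$ consists of the higher classes, together with the indices of the class of $m$ that are common to the two bases.

Different blocks do not cross \cite{ARW}. That is, there are no $m_1<m_2<m_3<m_4$ with $m_1,m_3$ in one block and $m_2,m_4$ in another. Otherwise, for a suitable set $T$ of $N-2$ indices, the right-hand side of the Pl\"ucker relation
\begin{equation}
C^*_{Tm_1m_3}C^*_{Tm_2m_4}=C^*_{Tm_1m_2}C^*_{Tm_3m_4}+C^*_{Tm_1m_4}C^*_{Tm_2m_3}
\label{e:plucker}
\end{equation}
would be positive. But $T\cup\{m_1,m_3\}$ has too many indices from the first block to be a dominant basis.

\paragraph{Ranks of two intervals.}
\emph{For $0\le p\le m\le q\le M$,}
\begin{equation}
r\big((0,p]\cup(m,q]\big)=\ell(p)+\ell(q)+\ell'(m)-N-\max\{\nu^+(p,m),\,\nu^-(m,q)\}.
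\label{e:ranktwo}
\end{equation}
This is a case of a theorem of McAlmon and Oh \cite{MO}, and the derivation is short. Let $X_1,\dots,X_4$ be $(0,p]$, $(p,m]$, $(m,q]$, $(q,M]$, and let $F=X_1\cup X_3$. Counting dimensions gives
\[
r(F)\le r(X_1)+r(X_3),\qquad r(F)\le r(F\cup X_2)+r(F\cup X_4)-N .
\]
By \eqref{e:rankin} and \eqref{e:rankout}, \eqref{e:ranktwo} says that at least one of these is an equality. Use the ordering with $F$ as the upper class and its complement as the lower one. For a dominant basis $I$, the number $|I\cap X_1|$ can equal $r(X_1)$, and it can equal $r(F)-r(X_3)$. So if the first inequality is strict, some block meets both $X_1$ and $X_3$. Likewise $|I\cap X_2|$ can equal $r(F\cup X_2)-r(F)$ and $N-r(F\cup X_4)$. So if the second is strict, some block meets both $X_2$ and $X_4$. These two blocks would cross.

\section{Interaction amplitudes of line-soliton solutions}

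\subsection{Two-soliton heights and local bounds}
\label{s:local}

Consider two solitons $s,s'$ with amplitudes $a,a'$ and directions $d,d'$, and put $\delta=|d-d'|$. Their intervals are disjoint if $\delta>a+a'$; otherwise we say that the solitons \emph{overlap}. Define
\begin{equation}
H(s,s')=
\begin{cases}
\half\max\{a,a'\}^2, & \delta\le|a-a'|,\\[0.8ex]
\frac18(a+a'+\delta)^2, & |a-a'|\le\delta\le a+a',\\[0.8ex]
\half\Big[\delta^2-\sqrt{(\delta^2-(a+a')^2)(\delta^2-(a-a')^2)}\,\Big], & \delta>a+a'.
\end{cases}
\label{e:H}
\end{equation}
These are the heights of the asymmetric, resonant and ordinary elastic 2-soliton interactions, respectively \cite{Miles,BMOT,CK09}. For overlapping solitons, $H$ is half the squared length of the union of the intervals. For disjoint intervals $[\kappa_1,\kappa_2]$ and $[\kappa_3,\kappa_4]$, with $\kappa_2<\kappa_3$, it is the value of the ordinary 2-soliton solution at its interaction center \cite{CK09,BMOT}:
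\begin{equation}
H=\half(a^2+a'^2)+\eta,\qquad \eta=aa'\tanh\frac\Delta4,\qquad
e^\Delta=\frac{(\kappa_3-\kappa_1)(\kappa_4-\kappa_2)}{(\kappa_3-\kappa_2)(\kappa_4-\kappa_1)}.
\label{e:HO}
\end{equation}
In this case $H<\half(a+a')^2$, and $H$ increases strictly when either interval is enlarged while they remain disjoint. Comparing with \eqref{e:H}, we see that $\eta$ is the smaller root of
\begin{equation}
(a^2+\eta)(a'^2+\eta)=\delta^2\eta .
\label{e:eta}
\end{equation}

The following two auxiliary bounds control the truncated solutions $u^*$, for any ordering. We say that a block lies in an interval if the $k_m$ of all its indices do.
\begin{itemize}
\item[(a)] \emph{If all blocks lie in $[\kappa_1,\kappa_2]$, then $u^*\le\half(\kappa_2-\kappa_1)^2$. Equality at some point requires that there be exactly two dominant bases, which differ by exchanging indices with $k_m=\kappa_1$ and $k_{m'}=\kappa_2$.}
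\item[(b)] \emph{If every block lies in one of the disjoint intervals of two solitons $s,s'$, then $u^*\le H(s,s')$.}
\end{itemize}
With a single class, (a) is the bound stated without proof in \cite{BMOT}. Our derivation adapts the Herglotz-function method that Marchenko used for reflectionless Schr\"odinger potentials \cite{Marchenko,HMR}. In it we drop the stars.

\paragraph{A partial fraction identity.}
Fix $(x,y,t)$, and let
\[
Y_I(z)=\prod_{m\in I}(z-k_m),\qquad P(z)=\langle Y_I(z)\rangle,\qquad Q(z)=zP(z)-P_x(z).
\]
Consider the functionals $\mathcal L_n(f)=\sum_mc_{n,m}e^{\theta_m}f(k_m)$. Form the determinant obtained by applying $\mathcal L_1,\dots,\mathcal L_N$ and evaluation at $z$ to the monomials $1,k,\dots,k^N$. By the Binet-Cauchy formula it equals $\tau P(z)$. Hence $\mathcal L_n(P)=0$ for all $n$, and differentiation in $x$ gives $\mathcal L_n(Q)=0$.

Next apply $\mathcal L_1,\dots,\mathcal L_N$, evaluation at $z'$ and evaluation at $z$ to $1,k,\dots,k^{N+1}$. We compute this determinant once by the Binet-Cauchy formula, and once by replacing the last two monomials with the monic polynomials $P$ and $Q$. The result is a form of the differential Fay identity \cite{AvM}:
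\begin{equation}
(z-z')\,\langle Y_I(z)Y_I(z')\rangle=Q(z)P(z')-P(z)Q(z').
\label{e:fay}
\end{equation}
Taking $z'=\bar z$ shows that $P$ has no nonreal zeros and that $Q/P$ maps the upper half plane into itself. Also, $Q/P=z-u/(2z)+O(z^{-2})$ at infinity, by \eqref{e:variance}. Therefore $Q/P=z-\sum_n\sigma_n/(z-\gamma_n)$, with distinct real $\gamma_n$ and with $\sigma_n>0$. Substituting in \eqref{e:fay},
\begin{equation}
\frac{\langle Y_I(z)Y_I(z')\rangle}{P(z)P(z')}=1+\sum_n\frac{\sigma_n}{(z-\gamma_n)(z'-\gamma_n)},\qquad u=2\sum_n\sigma_n .
\label{e:partial}
\end{equation}

The factors common to all the $Y_I$ cancel on the left-hand side. If $z$ is real and outside the interval(s) in (a) or (b), the remaining product is nonzero. Its sign is independent of $I$, because all bases have the same number of indices in each block. The left-hand side is therefore finite and positive for such $z$ and $z'$. It follows that all the $\gamma_n$ lie in the interval(s). Now let $z$ and $z'$ approach the two ends of one interval from outside. We find that no $\gamma_n$ is an endpoint, and that
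\begin{equation}
-\sum_n\frac{\sigma_n}{f(\gamma_n)}\le1,
\label{e:constraint}
\end{equation}
where $f$ is the monic quadratic vanishing at the ends of that interval.

\paragraph{One interval.}
Here $0<-f(\gamma_n)\le\frac14(\kappa_2-\kappa_1)^2$, so \eqref{e:constraint} gives the bound in (a). If equality holds there is a single pole $\gamma$, located at the midpoint. By \eqref{e:partial}, the covariance of $Y_I(z)$ and $Y_I(z')$ is then $\sigma\tilde P(z)\tilde P(z')$, where $\tilde P=P/(z-\gamma)$. Thus each $Y_I-P$ is a constant multiple of $\tilde P$, and $\tilde P$ divides every $Y_I$. All bases therefore share $N-1$ indices. The parameter $k_m$ of the remaining index lies in $[\kappa_1,\kappa_2]$ and has variance $\frac14(\kappa_2-\kappa_1)^2$. It must take only the values $\kappa_1$ and $\kappa_2$.

\paragraph{Two intervals.}
Let $f_1,f_2$ be the two quadratics, and let $z_1,z_2$ be the midpoints of the intervals, so that $|z_2-z_1|=\delta/2$. Put $\rho_1=(a^2+\eta)/4$ and $\rho_2=(a'^2+\eta)/4$. Then $f_l+\rho_l=(z-z_l)^2+\eta/4$ for $l=1,2$, and \eqref{e:eta} gives
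\[
f_1f_2+\rho_1f_2+\rho_2f_1=(f_1+\rho_1)(f_2+\rho_2)-\rho_1\rho_2=\big[(z-z_1)(z-z_2)+\eta/4\big]^2 .
\]
At each $\gamma_n$ we have $f_1f_2<0$, and so $1\le-\rho_1/f_1(\gamma_n)-\rho_2/f_2(\gamma_n)$. Multiplying by $\sigma_n$, summing and using \eqref{e:constraint} twice, we get $u\le2(\rho_1+\rho_2)=H$. This proves (b).

\subsection{The long-time maximum height from asymptotic data}
\label{s:longtime}

An \emph{inversion} of $\pi$ is a pair $i<j$ with $\pi(i)>\pi(j)$. Define
\begin{align}
U^\pm&=\max\big\{H(s,s'):\ s\ \text{outgoing},\ s'\ \text{incoming},\ \pm(d_{s'}-d_s)\ge0\big\},
\label{e:Upm}\\
W^\pm&=\max\big\{\half a_{i,j}^2:\ (i,j)\ \text{is an inversion of}\ \pi^{\pm1}\big\}.
\end{align}
We call the pairs that occur in \eqref{e:Upm} \emph{admissible}.

For two solitons $[i,i']$ and $[j',j]$ with $i'<j'$, there is a unique cubic
\begin{equation}
g(k)=-v_1k+v_2k^2-k^3
\label{e:cubic}
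\end{equation}
with $g(k_i)=g(k_{i'})$ and $g(k_{j'})=g(k_j)$. The vector $(v_1,v_2)$ is the velocity of their crossing point. We call the pair \emph{isolated} if no other two of the numbers $g(k_1),\dots,g(k_M)$ coincide. A cubic cannot take one value four times, so any further coincidence involves a fifth index and is a nontrivial algebraic condition. Hence, outside finitely many hypersurfaces in the space of the $k_m$, all pairs with disjoint intervals are isolated.

\paragraph{Main formula.}
\emph{For every line-soliton solution, $\Uas\le W^\pm\le U^\pm$, and there is a $\lambda>0$ such that}
\begin{equation}
W^\pm-O(e^{-\lambda|t|})\le U(t)\le U^\pm+O(e^{-\lambda|t|})\qquad\text{as }t\to\pm\infty .
\label{e:bounds}
\end{equation}
\emph{If the maximum in \eqref{e:Upm} is attained by a pair that overlaps or is isolated, and in particular for generic $k_1,\dots,k_M$, then}
\begin{equation}
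U(t)=U^\pm+O(e^{-\lambda|t|})\qquad\text{as }t\to\pm\infty .
\label{e:main}
\end{equation}

Thus a pairwise procedure is exact at large times, provided that an outgoing soliton is always paired with an incoming one, and that the sign of $t$ selects the order of their directions. The limits $U^\pm$ do not depend on the phase constants, and they depend on $C$ only through $\pi$.

It is enough to treat $t\to+\infty$. Indeed, $u(-x,y,-t)$ is the solution with parameters $-k_M<\dots<-k_1$ and with the columns of $C$ reversed. This reflection preserves incoming and outgoing solitons and changes the signs of the directions. It also exchanges the inversions of $\pi$ with those of $\pi^{-1}$.

\paragraph{Pairs and inversions.}
We say that an index pair $i<j$ \emph{covers} $m<m'$ if $i\le m$ and $m'\le j$. An inversion is \emph{maximal} if no other inversion covers it. If $(i,j)$ is maximal, then
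\begin{equation}
\pi(m)<\pi(j)\ \text{ for all } m<i,\qquad \pi(m)>\pi(i)\ \text{ for all } m>j .
\label{e:maximal}
\end{equation}
Counting these values gives $i\le\pi(j)<\pi(i)\le j$. So $[i,\pi(i)]$ and $[\pi(j),j]$ form an admissible overlapping pair with $H=\half a_{i,j}^2$, and $W^+\le U^+$.

Every asymptotic soliton is covered by an inversion. For an outgoing soliton $[i,i']$, \eqref{e:balance} with $p=i'-1$ provides a $j\ge i'$ with $\pi(j)<i'$. For an incoming soliton $[j',j]$, \eqref{e:balance} with $p=j'$ provides an $i\le j'$ with $\pi(i)>j'$. Hence $\Uas\le W^+$.

Finally, let $[i,\pi(i)]$ and $[\pi(j),j]$ be admissible and overlapping. Either one interval contains the other, or $i<\pi(j)<\pi(i)<j$. In both cases $H\le W^+$. So if such a pair attains the maximum in \eqref{e:Upm}, then $U^+=W^+$, and \eqref{e:main} follows from \eqref{e:bounds}.

\paragraph{Asymptotic solitons from linked indices.}
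\emph{Suppose that $m<m'$ are linked by $S$, and that $S\cap(m,m'-1]=(p,m'-1]$ for some $p$ with $m\le p<m'$. Then}
\begin{equation}
\nu^+(m,p)\ge1,\qquad \nu^-(p,m'-1)\ge1 .
\label{e:cover}
\end{equation}
To prove this, take a linear relation among the columns in $S\cup\{m,m'\}$ that involves both $\col_m$ and $\col_{m'}$. It is supported on $(0,m]\cup(p,M]$. If $\nu^+(m,p)=0$, the spans of these two sets meet only in zero, by \eqref{e:rankout}. The part of the relation supported on $(0,m]$ then vanishes by itself. This puts $\col_m$ in the span of $S$, a contradiction.

If $\nu^-(p,m'-1)=0$, then \eqref{e:rankin} shows that the spans of $(0,m'-1]$ and $(p,M]$ intersect exactly in the span of $(p,m'-1]\subseteq S$. The part of the relation supported on $(m'-1,M]$ lies in this intersection. This puts $\col_{m'}$ in the span of $S$, again a contradiction.

By \eqref{e:cover}, there are $i\le m$ and $j\ge m'$ with $\pi(i)>p\ge\pi(j)$. In particular, an inversion covers $m<m'$.

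\paragraph{Upper bound.}
Let $t$ be large, let $(x,y)$ be arbitrary, and use the $R$-ordering with $R=\lambda t$. The third divided difference of the phases with respect to $k$, taken at indices $n_1<n_2<n_3<n_4$, equals $-t+O(1)$ uniformly in $x$ and $y$. It is also a linear combination, with fixed positive coefficients, of $\theta_{n_2}-\theta_{n_1}$, $\theta_{n_2}-\theta_{n_3}$ and $\theta_{n_4}-\theta_{n_3}$. If $\lambda$ is small, these three differences cannot all be at least $-MR$. Therefore
\begin{equation}
\text{there are no } n_1<n_2<n_3<n_4 \text{ with } n_1\preceq n_2\succeq n_3\preceq n_4 .
\label{e:forbidden}
\end{equation}
In view of \eqref{e:trunc}, it suffices to show that $u^*\le U^+$.

Let $m<m'$ be in one block, and let $S$ be as in \eqref{e:S}. If $m<n<n'<m'$ with $n\in S$ and $n'\notin S$, then $m\preceq n\succeq n'\preceq m'$, contrary to \eqref{e:forbidden}. Hence $S$ has the form required for \eqref{e:cover}, and an inversion covers $m<m'$.

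If there are no blocks, $u^*=0$. Otherwise let $m_1$ and $m_4$ be the smallest and the largest index that belong to blocks. If they are in the same block, bound (a) gives $u^*\le W^+$. If not, let $m_2$ be the largest index in the block of $m_1$, and $m_3$ the smallest index in the block of $m_4$. Blocks do not cross, so $m_1<m_2<m_3<m_4$, with $m_1\sim m_2$ and $m_3\sim m_4$. We now apply \eqref{e:forbidden} to the quadruples indicated:
\begin{itemize}
\item $m_2\prec m_3$, using $(m_1,m_2,m_3,m_4)$;
\item $n\prec m_1$ for $m_1<n<m_2$, using $(m_1,n,m_2,m_3)$;
\item $n\succ m_3$ for $m_3<n<m_4$, using $(m_2,m_3,n,m_4)$;
\item $m_2\prec n\prec m_3$ for $m_2<n<m_3$, using $(m_1,m_2,n,m_4)$ and $(m_1,n,m_3,m_4)$;
\item $n\prec n'$ for $m_2<n<n'<m_3$, using $(m_1,n,n',m_4)$.
\end{itemize}
By the last item, no block lies strictly between $m_2$ and $m_3$. Since blocks do not cross, every block lies in $[k_{m_1},k_{m_2}]$ or in $[k_{m_3},k_{m_4}]$.

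By the second item, \eqref{e:cover} applies to $m_1<m_2$ with $p=m_2-1$. It gives an outgoing soliton $[i,\pi(i)]$ that covers $m_1<m_2$. By the third item, \eqref{e:cover} applies to $m_3<m_4$ with $p=m_3$. It gives an incoming soliton $[\pi(j),j]$ that covers $m_3<m_4$. If $\pi(i)>\pi(j)$, then $(i,j)$ is an inversion, and (a) gives $u^*\le W^+$. If $\pi(i)<\pi(j)$, the two solitons are admissible and have disjoint intervals, and (b) gives $u^*\le U^+$. This proves the upper bound in \eqref{e:bounds}.

\paragraph{The tallest soliton.}
For the lower bounds we follow a point
\[
(x,y)=(x_0+v_1t,\ y_0+v_2t),
\]
along which $\theta_m=t\,g(k_m)+\text{const}$, with $g$ of the form \eqref{e:cubic}. If the indices are ordered by the values $g(k_m)$, then $u-u^*$ is exponentially small at this point, by \eqref{e:trunc}. Moreover, $u^*$ is constant there.

Let $(i,j)$ be a maximal inversion. Put $m=\pi(j)$ and $S=(0,i-1]\cup(m,j-1]$. From \eqref{e:maximal},
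\[
\nu^+(i-1,m)=0,\quad \nu^+(i,m)=1,\quad \nu^-(m,j-1)=1,\quad \nu^-(m,j)=0 .
\]
Also, $\ell(i)=\ell(i-1)+1$ and $\ell(j)=\ell(j-1)$. Evaluating \eqref{e:ranktwo} for $p\in\{i-1,i\}$ and $q\in\{j-1,j\}$ now shows that $i$ and $j$ are linked by $S$.

Take $g(k)=-(k-k_i)(k-k_j)(k-\kappa)$, up to an additive constant, with $k_m<\kappa<k_{m+1}$. The indices above $i\sim j$ are then exactly those in $S$. For all but finitely many $\kappa$ there are no other ties. There are thus two dominant bases, and $u^*$ is the soliton $[i,j]$. Choosing $x_0$ so that the moving point is on its crest, we obtain the lower bound in \eqref{e:bounds}. Since an inversion covers every block, $W^+$ is precisely the height of the tallest soliton in the web for large $t$.

\paragraph{The tallest crossing.}
It remains to prove \eqref{e:main} when $U^+>W^+$ and the maximum is attained by an isolated pair. Let this pair consist of the outgoing soliton $[i,i']$ and the incoming soliton $[j',j]$, where $i'<j'$.

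No other outgoing soliton $[n,n']$ covers $[i,i']$. If $n'<j'$, pairing it with $[j',j]$ would give a larger value of $H$. If $n'>j'$, then $(n,j)$ would be an inversion and $W^+\ge\half a_{i,j}^2>U^+$. The case $n'=j'$ is excluded because $\pi$ is one-to-one. In the same way, no other incoming soliton covers $[j',j]$.

The cubic \eqref{e:cubic} of the pair has its local minimum in $(k_i,k_{i'})$ and its local maximum in $(k_{j'},k_j)$. Hence the indices above $i\sim i'$ and those above $j'\sim j$ form, respectively, the sets
\[
S=(0,i-1]\cup(i',q]\ \text{ with } q\ge j,\qquad S'=(0,p]\cup(j',j-1]\ \text{ with } p<i .
\]

Apply \eqref{e:ranktwo} to the four sets obtained by adjoining to $S$ a subset of $\{i,i'\}$. Since there are no other covering solitons, the term $\nu^-$ vanishes in all four cases. The term $\nu^+$ vanishes except for $\nu^+(i,i'-1)=1$. As $\ell(i)=\ell(i-1)+1$ and $\ell'(i'-1)=\ell'(i')+1$, the indices $i,i'$ are linked by $S$.

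Do the same for $S'$ and $\{j',j\}$. Now $\nu^+$ vanishes in all four cases, and $\nu^-$ vanishes except for $\nu^-(j',j-1)=1$. As $\ell(j)=\ell(j-1)$ and $\ell'(j'-1)=\ell'(j')$, the indices $j',j$ are linked by $S'$.

The pair is isolated, so there are exactly four dominant bases. They are $T\cup\{m,n\}$, with $T$ fixed, $m\in\{i,i'\}$ and $n\in\{j',j\}$. By \eqref{e:plucker}, their minors are products of a factor depending on $m$ and a factor depending on $n$. The same is true of their Vandermonde determinants after division by $k_n-k_m$. Thus $u^*$ is an ordinary 2-soliton solution with shifted phase constants. The two directions differ, so $(x_0,y_0)$ can be placed at its interaction center, where $u^*=U^+$ by \eqref{e:HO}. This completes the proof of \eqref{e:main}.

\subsection{Generation of large-amplitude waves}
\label{s:generation}

The intervals of an outgoing and an incoming soliton never meet in just one point, because $\pi$ is a permutation. Hence $H(s,s')<\half(a+a')^2\le4\Uas$ for every pair in \eqref{e:Upm}. From \eqref{e:bounds} we conclude that \emph{every line-soliton solution satisfies}
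\begin{equation}
\Uas\le\liminf_{|t|\to\infty}U(t)\le\limsup_{|t|\to\infty}U(t)<4\,\Uas .
\label{e:four}
\end{equation}
No genericity is needed here. A wave at least four times as high as the tallest asymptotic soliton can therefore exist only during a bounded time interval. This establishes, for all such waves, the final decay stage of the generation mechanism proposed in \cite{BMOT}. For elastic solutions the incoming and outgoing solitons coincide, so $U^+=U^-$, and generic elastic interactions produce no net gain in height.

The factor four is sharp, even as a bound on the ratio of the final to the initial height. Let $n\ge2$, $M=2n$ and $k_m=m$, and take the type with
\[
\begin{array}{ll}
\text{outgoing solitons}&[1,n+1],\ [n+1,n+2],\ \dots,\ [2n-1,2n],\\
\text{incoming solitons}&[1,2],\ \dots,\ [n-1,n],\ [n,2n].
\end{array}
\]
The two long solitons form an admissible pair for $t\to+\infty$, but not for $t\to-\infty$. Every other pair is either nested, or consists of two short solitons and has $H<2$. So $W^+=U^+=\half(2n-1)^2$ and $W^-=U^-=\Uas=\half n^2$. By \eqref{e:bounds},
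\[
\frac{U(+\infty)}{U(-\infty)}=\Big(2-\frac1n\Big)^2\longrightarrow4\qquad\text{as }n\to\infty .
\]
The case $n=2$ is the inelastic solution of type~I in \cite{BMOT}.

As another example, the extreme-wave solution in Fig.~7 of \cite{BMOT} has $\pi=(3,1,4,2,6,5)$ and $(k_1,\dots,k_6)=(-2,0,2,4,4.01,8)$, so that $\Uas=8$. Substitution in \eqref{e:Upm} gives
\[
U^-=H([2,4],[5,6])\approx29.8,\qquad U^+=H([1,3],[5,6])\approx18.3,
\]
and both pairs are isolated. After its transient peak, this solution settles at a lower height than it had initially.

\subsection{Solutions that realize the theoretical maximum}
\label{s:theoretical}

Let $\Uth=\half(k_M-k_1)^2$ be the upper bound of \cite{BMOT}. \emph{A line-soliton solution has $\Umax=\Uth$ if and only if}
\begin{equation}
\pi(1)>\pi(M)\qquad\text{or}\qquad\pi^{-1}(1)>\pi^{-1}(M).
\label{e:criterion}
\end{equation}
\emph{The first inequality is equivalent to $U(t)\to\Uth$ as $t\to+\infty$, and the second to $U(t)\to\Uth$ as $t\to-\infty$.}

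If the first inequality holds, then $W^+=\Uth$, and \eqref{e:bounds} gives the limit. If it fails, then $W^+<\Uth$. Since $H<\Uth$ for pairs with disjoint intervals, we then have $U^+<\Uth$. The second inequality is handled by reflection. It remains to show that \eqref{e:criterion} holds if $u\to\Uth$ along a sequence of points with $t$ bounded.

Pass to a subsequence along which $y$ and all phase differences converge in $[-\infty,\infty]$, and set $m\succ m'$ if $\theta_m-\theta_{m'}\to+\infty$. By \eqref{e:trunc}, $u^*\to\Uth$. The phase differences within the classes have finite limits. So $\Uth$ is a value of a solution with matrix $C^*$ and suitable phase constants. By the equality case of (a), there are exactly two dominant bases, and they differ by exchanging $1$ and $M$. In particular $\theta_1-\theta_M$ is bounded, which implies
\[
\theta_m-\theta_1=(k_m-k_1)(k_m-k_M)\,y+O(1).
\]
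If $y\to+\infty$, then $1$ and $M$ are linked by the empty set, so $\pi(1)=M$. If $y\to-\infty$, they are linked by $(1,M-1]$, so $\pi(M)=1$. If $y$ is bounded, all bases are dominant, and irreducibility forces $M=2$. In each case \eqref{e:criterion} holds.

\paragraph{Counting the types.}
If $\pi(1)=M$ or $\pi(M)=1$, both inequalities in \eqref{e:criterion} hold. On the remaining derangements, consider the maps $\pi\mapsto\pi\circ\omega$ and $\pi\mapsto\omega\circ\pi$, where $\omega$ transposes $1$ and $M$. They preserve this set and the number $N$ of outgoing solitons. The first map reverses only the first inequality, and the second map only the second. Each of the four possible outcomes therefore occurs for exactly a quarter of the remaining types. Hence, \emph{for every $N$ and $M$, at least three quarters of the types realize the theoretical maximum.}

Let $D_M$ be the number of derangements of $M$ indices. Then $D_{M-1}+D_{M-2}$ of them have $\pi(1)=M$, equally many have $\pi(M)=1$, and $D_{M-2}$ have both properties. The number of types with $\Umax<\Uth$ is thus
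\begin{equation}
\tfrac14\big(D_M-2D_{M-1}-D_{M-2}\big),
\end{equation}
and their proportion tends to $\frac14$ as $M\to\infty$. Equally many types have $U^-<U^+=\Uth$, so that they generate the soliton $[1,M]$ in the course of the interaction.

Among the elastic types, a fraction $1/(2N-1)$ have $\pi(1)=M$. Conjugation by $\omega$ shows that half of the others satisfy \eqref{e:criterion}. So a fraction $N/(2N-1)$ of the elastic types realize $\Uth$. In terms of interaction types, then, the theoretical maximum is the usual outcome, contrary to the expectation expressed in \cite{BMOT}.

\section{An algorithm for the actual maximum height}
\label{s:algorithm}

When \eqref{e:criterion} fails, the asymptotic data need not determine $\Umax$. For example, $\pi=(2,4,1,5,3)$ violates \eqref{e:criterion}, so $\Umax<\Uth$ for all phase constants. However, $\pi$ is a single cycle, and each $j$ is linked to $\pi(j)$ by some set. So the matroid of $C$ is connected, and there are bases $T\cup\{1\}$ and $T\cup\{M\}$. Take $\theta_{m;0}$ large and positive on $T$, and large and negative outside $T\cup\{1,M\}$. Then \eqref{e:trunc} shows that $\Umax$ can be made arbitrarily close to $\Uth$.

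In general, therefore, $\Umax$ must be computed from the full data. A direct search is inadequate: $\tau$ may have exponentially many terms, the domain is unbounded, and the supremum need not be attained.

\paragraph{Statement.}
\emph{Let $k_m$, $\theta_{m;0}$ and $c_{n,m}$ be rational. Let $\Omega$ be a nonempty polyhedron in $(x,y,t)$-space, bounded or not, defined by rational inequalities. Let $L$ be the total binary length of these data. There is a deterministic algorithm that, given a positive integer $b$, finds a rational number within $2^{-b}$ of $\sup_\Omega u$ in time polynomial in $L$ and $b$. It also finds a point of $\Omega$, with algebraic coordinates, at which $u$ is within $2^{-b}$ of the supremum.}

Taking $\Omega=\mathbb R^3$ gives $\Umax$, and taking the plane $t=t_0$ gives $U(t_0)$. No genericity is assumed, and the parameters $k_m$ may be exponentially close to one another.

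We use one result of real algebraic geometry \cite{Renegar,BPR}. Given a system of polynomial equations and inequalities with rational coefficients in a fixed number of real variables, one can decide whether it has a solution, and produce one if it does. The time required is polynomial in the number of polynomials, their degrees and the binary length of their coefficients.

\paragraph{Subdivision of space-time.}
Put $\epsilon=2^{-b-3}$. After clearing denominators, Hadamard's inequality bounds $|\log(V_IC_I)|$ by a polynomial in $L$, for all bases at once. So, without listing the bases, we can choose a positive integer $R$, bounded by a polynomial in $L$ and $b$, such that $\Gamma e^{-R}\le\epsilon$.

The $M(M-1)$ planes $\theta_m-\theta_{m'}=R$ divide $\mathbb R^3$ into $O(M^6)$ relatively open polyhedral cells, which can be listed in polynomial time \cite{BPR}. The $R$-ordering is constant on each cell. For each cell we compute $C^*$ by the elimination described in section~\ref{s:dominant}. By \eqref{e:trunc}, $|u-u^*|\le\epsilon$ on the whole cell, whether or not it is bounded.

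\paragraph{Reduction to a rational function.}
Fix a cell. Let $\phi_m=\theta_m-\theta_{\hat m}$, where $\hat m$ is the smallest index in the class of $m$. Then $u^*$ is given by \eqref{e:variance} with weights proportional to $V_IC^*_I\prod_{m\in I}e^{\phi_m}$, and $|\phi_m|\le MR$ throughout the cell.

Choose $\zeta$ in $(0,1)$ so that $\chi=[(1+\zeta)/(1-\zeta)]^{2N}$ satisfies $(\chi-1)B\le\epsilon$. This is possible with $\log(1/\zeta)$ polynomial in $L$ and $b$. The Taylor polynomial $e_n(\phi)$ of $e^\phi$ has relative error at most $e^{2MR}(MR)^{n+1}/(n+1)!$ for $|\phi|\le MR$. This is at most $\zeta$ for a degree $n=O(MR+\log(1/\zeta))$.

Replace every $e^{\phi_m}$ by $e_n(\phi_m)$, and call the resulting function $\tilde u$. Each product $w_Iw_J$ changes by a factor between $\chi^{-1}$ and $\chi$. All terms in the double sum \eqref{e:variance} are nonnegative, so $|u^*-\tilde u|\le\epsilon$. By the Binet-Cauchy formula,
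\begin{equation}
\tilde u=2\,\frac{\tau_0\tau_2-\tau_1^2}{\tau_0^2},\qquad
\tau_l=\frac{\partial^l}{\partial\xi^l}\det\Big[C^*\,{\rm diag}\big(e_n(\phi_m)(1+k_m\xi+\half k_m^2\xi^2)\big)\,K\Big]_{\xi=0},
\end{equation}
and $\tau_0>0$ on the cell. The determinant is a polynomial of degree at most $Nn$ in $(x,y,t)$, and at most $2N$ in $\xi$. Its coefficients are found exactly by interpolation, from $(Nn+1)^3(2N+1)$ rational determinants of order $N$. This takes polynomial time, and the sum over bases is never expanded.

\paragraph{Maximization.}
The resulting piecewise rational function satisfies $|u-\tilde u|\le2\epsilon$ on all of $\mathbb R^3$. For rational $h$, we have $\sup_\Omega\tilde u>h$ if and only if, for some cell, the inequality
\[
2(\tau_0\tau_2-\tau_1^2)>h\,\tau_0^2
\]
has a solution in the intersection of that cell with $\Omega$. This is a system of polynomial size in three variables, so it can be decided in polynomial time. Bisection on $h\in[-1,B+1]$ finds, in polynomially many steps, a rational $h$ with $h<\sup_\Omega\tilde u\le h+\epsilon$. It also gives a point at which $\tilde u>h$. Then $|h-\sup_\Omega u|\le3\epsilon$, and $u>\sup_\Omega u-5\epsilon$ at that point. Both errors are less than $2^{-b}$, which proves the statement.

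\section{Conclusions}

We have extended the amplitude analysis of \cite{BMOT} from two solitons to arbitrary line-soliton solutions of KPII. At large times and for generic parameters, the highest wave is determined by a single pair of asymptotic solitons, one incoming and one outgoing, through \eqref{e:Upm}. Additional solitons can raise the surface beyond Miles' fourfold limit only temporarily. The overall maximum equals $\half(k_M-k_1)^2$ exactly for the types that satisfy \eqref{e:criterion}, and in all cases it can be computed in polynomial time.

Some questions remain. When the maximizing pair neither overlaps nor is isolated, we have the bounds \eqref{e:bounds} but no closed formula for the limit. The algorithm has not been implemented, and we have not tried to minimize the degree of its polynomial running time. Finally, our results concern exact soliton solutions, and it would be useful to know how far \eqref{e:main} persists in the presence of radiation.

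\end{document}
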